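\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Kbar}{\overline{\mathcal K}}
\newcommand{\Mtw}{\mathfrak M^{tw}_{g,n}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\e}{\mathbf e}
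\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[GW theory of finite gerbes in arbitrary characteristic]{Gromov-Witten theory\\ of finite gerbes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a smooth proper tame stack with projective coarse space over an algebraically closed field of any characteristic. We express the genus $g$ Gromov-Witten invariants of every tame gerbe over $\cX$ in terms of twisted invariants of its dual. The stabilizer may be non-reduced. For wild gerbes, properness of the stacks of twisted stable maps fails. We compactify these stacks for a class that contains all gerbes banded by a finite commutative group scheme, and prove that the decomposition persists with different weights.
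\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this paper is the Gromov-Witten theory of finite gerbes over an algebraically closed field $k$ of characteristic $p\geq0$. Let $\cY\to\cX$ be a gerbe with finite stabilizer $G$. Over $\CC$, the \emph{decomposition conjecture} \cite{HHPSA}, \cite[Conjecture 1.8]{TT14} identifies the theory of $\cY$ with a twisted theory of a finite \'etale cover $\widehat\cY\to\cX$. This cover is called the dual, and has one sheet for each irreducible representation of $G$.

In \cite{AJT} Andreini, Jiang and Tseng proved the conjecture for abelian banded gerbes over a complex projective variety $X$. They factored the structure morphism $q:\cK_{g,n}(\cY,\beta)\to\overline M_{g,n}(X,\beta)$ into an \'etale morphism and a flat one, and computed its degree. On each admissible sector this gave
\begin{equation}\label{eq:AJT}
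q_*[\cK_{g,n}(\cY,\beta)]^{vir}=|G|^{2g-1}\,[\overline M_{g,n}(X,\beta)]^{vir},
\end{equation}
and the conjecture followed by orthogonality of characters. Tang and Tseng \cite{TT21} went on to treat any finite group and any smooth proper Deligne-Mumford base over $\CC$, for trivial band. There a representation of dimension $d$ contributes with weight $(|G|/d)^{2g-2}$.

When $p$ divides $|G|$, the basis of these arguments is lost. For $G=\mu_p$ the gerbe is not Deligne-Mumford, and $q$ has non-reduced fibres even over smooth curves. For $G=\ZZ/p$ or $\alpha_p$ the morphism $q$ is not proper, so the invariants are not defined. Moreover $\cX$ need not lift to characteristic $0$. We prove three results in this setting.

First, the decomposition holds for \emph{every tame gerbe}, that is, whenever $G$ is a linearly reductive finite group scheme. The band is arbitrary, and $\cX$ may be a tame Artin stack. \'Etaleness is replaced by flatness, which holds over any base (Proposition \ref{prop:flat}). The degrees of $q$ can then be computed by lifting a single curve and the gerbe over it (Theorem \ref{thm:char}).

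Second, the tame gerbes are exactly those whose stacks of twisted stable maps are all proper (Proposition \ref{prop:wild}). So the first result covers every finite gerbe to which the usual construction of invariants applies.

Third, we go beyond that range. For a gerbe with unipotent stabilizer we construct a canonical modular compactification $\Kbar_{g,n}(\cY,\beta)$ with a virtual class (Theorem \ref{thm:proper}), and we compute the push-forward of this class (Theorem \ref{thm:push}). As a consequence \eqref{eq:AJT} extends to gerbes banded by \emph{any finite commutative group scheme} $G$, but the constant changes. Write $G=G_{\rm mult}\times U$ with $G_{\rm mult}$ diagonalizable and $U$ unipotent. Then on each admissible sector
\begin{equation}\label{eq:new}
q_*[\Kbar_{g,n}(\cY,\beta)]^{vir}=|G_{\rm mult}|^{2g-1}\,|U|^{g-1}\,[\overline M_{g,n}(X,\beta)]^{vir};
\end{equation}
see Corollary \ref{cor:comm}. The construction also handles gerbes with arbitrary band whose stabilizer is a finite group with a normal Sylow $p$-subgroup $U$. Our main result, Theorem \ref{thm:main}, treats all these cases together, with $U=1$ in the tame case. It implies that, after an explicit change of variables,
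\[
\mathcal F^g_{\cY}=\sum_i\left(\frac{|G|^2}{|U|\,d_i^2}\right)^{g-1}\mathcal F^g_{\widehat\cY_i,\theta}.
\]
Here the $\widehat\cY_i$ are the components of the dual, formed from the irreducible representations of $G$ \emph{over $k$}. The $d_i$ are the dimensions of these representations, and $\theta$ is the twist. We obtain no decomposition for other wild gerbes, such as those with $G=S_3$ in characteristic $2$.

Several ingredients come from earlier work. Abramovich, Olsson and Vistoli \cite{AOV11} constructed twisted stable maps to tame stacks, and proved flatness for the target $BG$. The complex count at the end of the proof of Theorem \ref{thm:char} is a version of the Frobenius-Mednykh formula, close to Turaev's enumeration of sections \cite{Tu}. The lift of a linearly reductive group scheme and its representations is studied in \cite{Li}. Our compactification imitates Simpson's compactification of the de Rham moduli space \cite{Si}. The idea of letting the structure group of a wild cover degenerate appears in \cite{AR}.

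\subsection*{Conventions}
Stacks are algebraic, quasi-separated and locally of finite type over $k$, or over a noetherian base when one is named. Gerbes are taken in the fppf topology, and are smooth morphisms. The order $|G|$ of a finite group scheme is its length. Homology and cohomology are $\ell$-adic with $\ell\neq p$. We fix an isomorphism $\overline\QQ_\ell\simeq\CC$ and omit Tate twists. For $a\in\QQ$ we put $\e(a)=\exp(2\pi\sqrt{-1}\,a)$. Throughout, $\cX$ is a connected smooth proper tame stack over $k$ with projective coarse space $X$, and $\beta$ is a numerical curve class on $X$. Our formulas are proved on each connected component of $\cK_{g,n}(\cX,\beta)$, so a finer notion of curve class may be used instead.

\section{Gromov-Witten theory of tame stacks}
This section collects the foundational results that we quote.

\subsection{Twisted stable maps}\label{ss:maps}
A stack is \emph{tame} if its inertia is finite and its stabilizers are linearly reductive \cite{AOV08}. Twisted curves are as in \cite{AOV11}. They are balanced, and their special points have stabilizers $\mu_r$, where $p$ may divide $r$. Their coherent cohomology vanishes above degree $1$. They form a stack $\Mtw$ which is smooth over $\ZZ$, with relative normal crossing boundary. For a stack $\cM$ with finite inertia, $\cK_{g,n}(\cM)$ parametrizes representable morphisms $\cC\to\cM$ from twisted curves whose coarse map is stable.

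\begin{thm}[{\cite[\S4]{AOV11}}]\label{thm:AOV}
Let $\cM$ be a tame stack of finite presentation over a scheme $S$. Then $\cK_{g,n}(\cM/S)$ is algebraic, and it is proper and quasi-finite over the stack of stable maps to the coarse space of $\cM$.
\end{thm}

Restriction to the $j$-th marking $\Sigma_j$ gives a morphism $ev_j$ to the rigidified cyclotomic inertia stack $\bar I\cM$. This stack parametrizes representable morphisms to $\cM$ from $\mu_r$-banded gerbes, for all $r$.

Let $E$ be a vector bundle on a $\mu_r$-banded gerbe, and let $E_i$ be its part of weight $i$, for $0\leq i<r$. Put
\[
\age E=\sum_i\frac ir\rk E_i,\qquad \tr E=\sum_i\e(i/r)\rk E_i .
\]
Both are locally constant in families, and unchanged by pull-back along the canonical maps $\mu_{rm}\to\mu_r$. The Riemann-Roch formula on a twisted curve reads
\begin{equation}\label{eq:RR}
\chi(E)=(1-g)\rk E+\deg E-\sum_j\age E|_{\Sigma_j}.
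\end{equation}
The proof in \cite[\S7.2]{AGV} works in any characteristic.

A \emph{partial coarsening} $\kappa:\cC'\to\cC$ divides a twisted curve by a subgroup $\mu_m$ of the stabilizer at each special point. At a node it is given by $(u,v)\mapsto(u^m,v^m)$. Let $\mathfrak D$ be the stack of partial coarsenings. By the logarithmic description of twisted curves \cite[Appendix A]{AOV11}, the morphism $\mathfrak D\to\Mtw$ recording $\cC'$ is \'etale. The morphism recording $\cC$ is locally a root construction along branches of the boundary, so it is flat and lci with zero-dimensional fibres. By the theory of relative moduli spaces \cite[\S3]{AOV11}, a morphism from a twisted curve to a tame stack factors uniquely as a partial coarsening followed by a representable morphism.

\subsection{Virtual fundamental classes}
Let $\cM$ be smooth, so that its tangent complex has amplitude $[-1,0]$. We give $\cK_{g,n}(\cM)$ the structure of an open substack of the derived mapping stack over $\Mtw$ \cite{HP}. Its relative tangent complex $R\pi_*f^*T_\cM$ has amplitude at most $1$, so it is quasi-smooth. Hence it has a virtual class, which is the usual one in the Deligne-Mumford case. We use the following consequence of functoriality and base change for virtual pull-backs \cite[\S3 and Appendix A]{Kh}; see also \cite{AP}.

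\begin{prop}\label{prop:vir}
Let $q:\cN'\to\cN$ be a quasi-smooth morphism of relative virtual dimension $\nu\geq0$ between quasi-smooth derived stacks, both proper over $k$ with finite inertia. Let $E$ be a local system on $\cN$ with finite monodromy, and let $a\in H^{2\nu}(\cN',q^*E)$. Then
\[
q_*(a\cap[\cN']^{vir})=q_*(a)\cap[\cN]^{vir},
\]
where the value of $q_*(a)\in H^0(\cN,E)$ at a point is the integral of $a$ over the virtual class of the derived fibre.
\end{prop}

\subsection{Invariants and descendant potentials}
Let $\cM$ be smooth, proper and tame, with a morphism to $X$ that is finite on coarse spaces. We measure curve classes in $X$. Let $\psi_j$ be the cotangent class of the coarse curve. For $a_j\in H^*(\bar I\cM)$ put
\begin{equation}\label{eq:inv}
\langle a_1\psi^{k_1},\dots,a_n\psi^{k_n}\rangle^{\cM}_{g,\beta}=\int_{[\cK_{g,n}(\cM,\beta)]^{vir}}\prod_j ev_j^*(a_j)\,\psi_j^{k_j}.
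\end{equation}
The genus $g$ potential is $\mathcal F^g_\cM(\mathbf t)=\sum_{n,\beta}\frac{Q^\beta}{n!}\langle\mathbf t,\dots,\mathbf t\rangle^\cM_{g,\beta}$, where $\mathbf t=\sum_it_i\psi^i$.

\section{Tame gerbes over twisted curves}
In this section we construct the dual of a tame gerbe, and we show that tame gerbes over twisted curves lift to characteristic $0$.

\subsection{The dual}
A gerbe $\cZ\to T$ over a stack $T$ is \emph{tame of order $N$} if its relative inertia is finite locally free of order $N$ with linearly reductive fibres. A vector bundle on $\cZ$ is \emph{irreducible} if its geometric fibres are irreducible representations of the relative inertia.

Locally $\cZ=BG$, and sheaves on $\cZ$ are modules over the group algebra $\cO(G)^\vee$. This algebra is locally free with semisimple geometric fibres. It is therefore an Azumaya algebra over its centre, and the centre is finite \'etale. It follows that the stack of irreducible bundles is a $\Gm$-gerbe over a finite \'etale cover $\widehat\cZ\to T$, which we call the \emph{dual}. Each irreducible bundle \emph{represents} a section of $\widehat\cZ$, and two representatives of one section differ by a line bundle on $T$. The rank is a locally constant function $d$ on $\widehat\cZ$.

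\begin{lem}\label{lem:rep}
Let $T$ be $B\mu_r$ or a twisted curve, over an algebraically closed field. Then every section $s$ of $\widehat\cZ\to T$ has a representative. If $(T,\cZ,s)$ varies in a family, a representative on a geometric fibre extends over an \'etale neighbourhood in the base.
\end{lem}
\begin{proof}
The obstruction to finding a representative lies in $H^2(T,\Gm)$. For $T=B\mu_r$ it is a central extension of $\mu_r$ by $\Gm$. The commutator gives a homomorphism $\mu_r\to\ZZ/r$, which kills the identity component. So the commutator comes from an alternating form on a cyclic group, and is trivial. The extension is thus commutative, hence diagonalizable. It splits because the dual sequence of character groups ends in $\ZZ$.

Now let $T=\cC$, with coarse space $c:\cC\to C$. \'Etale locally near a point of $C$, the stack $\cZ$ is the quotient of a scheme by its stabilizer at that point \cite[\S3]{AOV08}. Hence a representative over the residual gerbe extends to a vector bundle over an \'etale neighbourhood. Since $\widehat\cZ$ is \'etale, this bundle represents $s$ after shrinking. So the obstruction vanishes in $R^2c_*\Gm$. The sheaf $R^1c_*\Gm$ has finite support, and $H^2(C,\Gm)=0$ by Tsen's theorem. By the Leray spectral sequence the obstruction is zero.

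In a family, the obstructions to deforming a representative $W$ lie in $H^2(\cZ,\mathcal End\,W)=H^2(T,\cO)=0$. So the stack of bundles on the fibres is smooth over the base at $W$. An extension of $W$ represents $s$ near the given fibre, because sections of an \'etale cover are rigid.
\end{proof}

Let $W$ be an irreducible bundle over a twisted curve $\cC$. The line bundle $(\det W)^N$ descends to $\cC$, and we define the slope
\[
\mu(W)=\frac{\deg\big((\det W)^N\big)}{N\rk W}.
\]
Suppose that $W$ represents $s$, and that $W_j$ represents $s|_{\Sigma_j}$ for each $j$. Write $W_j=W|_{\Sigma_j}\otimes M_j$ with $M_j$ a line bundle on $\Sigma_j$, and put
\begin{equation}\label{eq:theta}
\theta_s(W_1,\dots,W_n)=\e(\mu(W))\prod_j\tr M_j .
\end{equation}
By \eqref{eq:RR}, every line bundle $M$ on $\cC$ satisfies $\e(\deg M)=\prod_j\tr M|_{\Sigma_j}$. Hence $\theta_s$ does not depend on $W$. By Lemma \ref{lem:rep} it is locally constant in families.

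\begin{lem}\label{lem:basis}
Let $\cZ\to B\mu_r$ be a tame gerbe over $k$. Let $Z$ be the set of points of $\bar I\cZ$ lying over the point of $\bar IB\mu_r$ given by the identity map. Choose one representative $W$ of each section of $\widehat\cZ$. Then the functions $z\mapsto\tr z^*W$ form a basis of $\CC^Z$.
\end{lem}
\begin{proof}
Write $\cZ=B\Gamma$, where $\chi:\Gamma\to\mu_r$ is surjective with kernel $G$. The points of $\bar I\cZ$ are the conjugacy classes of embeddings $\mu_m\to\Gamma$. We claim that $\tr$ identifies the representation ring $R(\Gamma)\otimes\CC$ with the ring of functions on this set.

For $p=0$ this is character theory. For $p>0$ we have $\Gamma=D\rtimes H$, where $D$ is diagonalizable of $p$-power order and $H$ is constant of order prime to $p$ \cite[\S2]{AOV08}. The same data define a group scheme over the Witt vectors. Let $\Gamma'=D'\rtimes H$ be its geometric generic fibre. Since the dual is finite \'etale, lifting gives a bijection between the irreducible representations of $\Gamma$ and of $\Gamma'$. An embedding $\mu_m\to\Gamma$ consists of commuting embeddings of the $p$-part in $D$ and of the prime-to-$p$ part in $H$. These lift canonically, preserving $\tr$. After a choice of compatible roots of unity they correspond to commuting pairs $(\delta,h)\in D'\times H$. We have $H^1(\langle h\rangle,D')=0$. So by the Jordan decomposition, $(\delta,h)\mapsto\delta h$ is a bijection from the $H$-orbits of such pairs to the conjugacy classes of $\Gamma'$. The claim follows from the claim for $\Gamma'$.

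The subset $Z$ is cut out by $\tr z^*\chi=\e(1/r)$. Hence $\CC^Z$ is the quotient of $R(\Gamma)\otimes\CC$ by $\chi-\e(1/r)$. Tensoring with $\chi$ gives an action of $\ZZ/r$ on the irreducible representations, and the quotient has a basis consisting of one element from each free orbit. Finally $\Hom_G(W,W)=\bigoplus_{i\in\ZZ/r}\Hom_\Gamma(W\otimes\chi^i,W)$. So the orbit of $W$ is free exactly when $W|_G$ is irreducible.
\end{proof}

\subsection{Lifting}
\begin{prop}\label{prop:lift}
Let $\cZ\to\cC$ be a tame gerbe over a twisted curve over $k$. Let $R$ be the ring of Witt vectors of $k$ if $p>0$, and $k[[t]]$ if $p=0$. Then $\cZ\to\cC$ is the closed fibre of a tame gerbe over a twisted curve $\cC_R$ with smooth generic fibre.
\end{prop}
\begin{proof}
We obtain $\cC_R$ from a smooth chart of $\Mtw$, by sending the parameter of every node to a uniformizer.

The dual $\widehat\cZ$ is a disjoint union of twisted curves. By Lemma \ref{lem:rep} the tautological section over it has a representative on $\cZ\times_\cC\widehat\cZ$. The direct image of this representative on $\cZ$ contains every irreducible representation of the relative inertia, so it is faithful. Let $m$ be its rank and $F$ its frame bundle. Then $F\to\cC$ is representable and smooth, and $\cZ=[F/GL_m]$. The fibre of $F$ over $x\in\cC(k)$ is $GL_m/G_x$ for a subgroup $G_x$ of order $N$.

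The fixed locus of a linearly reductive group scheme acting on a smooth scheme is smooth, over any base \cite[Proposition A.8.10]{CGP}. Hence $F^{G_x}\to\cC$ is smooth and has open image. Since the orders agree, this image consists of the points $x'$ for which $G_{x'}$ is conjugate to $G_x$. As $\cC$ is connected, all the $G_x$ are conjugate to one subgroup $G$. Therefore $F$ is the $GL_m/G$-bundle associated with $F^G$, which is a torsor under
\[
A=\Aut^{GL_m}(GL_m/G)=(GL_m/G)^G .
\]

Lift $G$ and its faithful representation to $G_R\subset GL_{m,R}$, as in the proof of Lemma \ref{lem:basis}. The group scheme $A_R=(GL_{m,R}/G_R)^{G_R}$ is affine and smooth over $R$, and it lifts $A$. The stack of $A_R$-torsors on $\cC_R$ is algebraic \cite{HR}. It is smooth over $R$, because its obstructions lie in $H^2$ of a vector bundle. So $F^G$ lifts. If $F_R$ is the associated $GL_{m,R}/G_R$-bundle, then $[F_R/GL_m]$ is the required gerbe.
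\end{proof}

\section{The structure morphism of a tame gerbe}
Let $\cC\to S$ be a twisted curve, and let $\cZ\to\cC$ be a tame gerbe of order $N$. We write $\Sec(\cZ)$ for the stack over $S$ of pairs consisting of a partial coarsening $\cC'\to\cC$ and a representable lift $\sigma:\cC'\to\cZ$. Forgetting $\sigma$ gives a factorization
\[
\Sec(\cZ)\xrightarrow{\ t\ }P=S\times_{\Mtw}\mathfrak D\longrightarrow S .
\]
As a derived stack of lifts, $\Sec(\cZ)$ is quasi-smooth over $P$, with tangent complex $R\pi_*\sigma^*T_{\cZ/\cC}$.

This describes the structure morphism
\[
q:\cK_{g,n}(\cZ,\beta)\to\cK_{g,n}(\cX,\beta)
\]
of a tame gerbe $\cZ\to\cX$. Indeed, take $S=\cK_{g,n}(\cX,\beta)$, with universal map $f$. By \S\ref{ss:maps}, $P$ is the stack of all morphisms $\cC'\to\cX$ of class $\beta$ with stable coarse map. The derived structures agree, because $\mathfrak D$ is \'etale over the stack of curves $\cC'$ and $R\kappa_*\cO=\cO$. Hence $\cK_{g,n}(\cZ,\beta)=\Sec(f^*\cZ)$ as derived stacks.

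\begin{prop}\label{prop:flat}
For any noetherian scheme $S$, the derived stack $\Sec(\cZ)$ is classical. It is proper, quasi-finite, flat and lci over $S$.
\end{prop}
\begin{proof}
A representable morphism of twisted curves which induces the identity of the pointed coarse curve is an isomorphism. This can be checked on geometric fibres, where it is finite and birational on every branch. So the classical stack underlying $\Sec(\cZ)$ is the fibre of $\cK_{g,n}(\cZ/S)$ over the identity map of the coarse curve. By Theorem \ref{thm:AOV} it is proper and quasi-finite. In particular $t$ has zero-dimensional fibres.

Next we show that $t$ has relative virtual dimension $0$. Let $\sigma$ be a geometric point. In characteristic $0$ the complex $\sigma^*T_{\cZ/\cC}$ vanishes. In characteristic $p>0$, the identity component of the group scheme $\Aut(\sigma)$ on $\cC'$ is Cartier dual to a local system $M$ of finite abelian $p$-groups, and
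\[
\sigma^*T_{\cZ/\cC}=R\mathcal Hom_\ZZ(M,\cO)[1].
\]
The two cohomology sheaves of this complex are $\mathcal Hom(M/pM,\cO)$ and $\mathcal Hom(M[p],\cO)$. The local systems $M/pM$ and $M[p]$ have the same composition factors. Hence $\chi(\sigma^*T_{\cZ/\cC})=0$.

Thus a smooth chart of $t$ of relative dimension $a$ is locally the derived zero locus of $b$ functions on a smooth scheme of relative dimension $a+b$, and its fibres have dimension $a$. The functions therefore form a regular sequence on each fibre. So the zero locus is classical, flat and lci. Since $P\to S$ is flat and lci, the proposition follows.
\end{proof}

The degrees of $q$ on the various sectors are determined by the following formula. The integral is defined in Appendix \ref{app}.

\begin{thm}\label{thm:char}
Let $\cC$ be an $n$-pointed twisted curve of genus $g$ over $k$. Let $W_j$ be an irreducible bundle on $\cZ|_{\Sigma_j}$, for $1\le j\le n$. Then
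\begin{equation}\label{eq:char}
\int_{\Sec(\cZ)}\prod_j\tr\sigma^*W_j=\sum_s\Big(\frac N{d(s)}\Big)^{2g-2+n}\theta_s(W_1,\dots,W_n).
\end{equation}
The sum is over the sections $s$ of $\widehat\cZ\to\cC$ such that $W_j$ represents $s|_{\Sigma_j}$ for all $j$.
\end{thm}
\begin{proof}
\emph{Step 1: reduction to a smooth complex curve.} Lift $\cZ\to\cC$ to $R$ by Proposition \ref{prop:lift}. The sections of $\widehat\cZ$ over a geometric fibre of $\cC_R$ are the connected components of degree one. By Stein factorization they form a finite \'etale $R$-scheme, and the same holds over each marking. The $W_j$ lift by Lemma \ref{lem:rep}. So the right side of \eqref{eq:char} has the same value on the closed fibre and on the geometric generic fibre. The same is true of the left side, by Proposition \ref{prop:flat} and Appendix \ref{app}. By the Lefschetz principle we may now assume that $k=\CC$ and that $\cC$ is smooth.

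\emph{Step 2: translation into group theory.} Let $C^\circ$ be the complement of the markings. A section of $\cZ$ over $C^\circ$ extends uniquely to a representable morphism from a twisted curve. So $\Sec(\cZ)$ is the finite groupoid of sections over $C^\circ$.

Remove a small disc $D$ from $C^\circ$. The fundamental group $\pi$ of what remains has generators $\alpha_i,\beta_i,\gamma_j,\delta$ and the single relation $\prod[\alpha_i,\beta_i]\prod\gamma_j\cdot\delta=1$. Here $\gamma_j$ and $\delta$ are positive loops around $\Sigma_j$ and $D$. The fundamental group of the gerbe over $C^\circ\setminus D$ is an extension
\[
1\to G\to\Pi\to\pi\to1 .
\]
The gerbe is trivial over $D$, and this gives a lift $\tilde\delta\in\Pi$ of $\delta$ which centralizes $G$. Sections over $C^\circ$ correspond to lifts $a_i,b_i,c_j$ of the other generators satisfying $\prod[a_i,b_i]\prod c_j\cdot\tilde\delta=1$. Isomorphisms are given by conjugation by $G$. The bundle $W_j$ is a representation of the preimage of $\langle\gamma_j\rangle$, and $\tr\sigma^*W_j=\Tr(c_j|W_j)$.

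Summing over all lifts, define elements of $\CC[\Pi]$ by
\[
A_i=\sum_{a_i,b_i}[a_i,b_i],\qquad B_j=\sum_{c_j}\Tr(c_j|W_j)\,c_j,\qquad y=\prod_iA_i\prod_jB_j\cdot\tilde\delta .
\]
Then $y\in\CC[G]$, and the left side of \eqref{eq:char} is $1/N$ times the coefficient of $1$ in $y$. It therefore equals
\begin{equation}\label{eq:sum}
\sum_\rho\frac{\dim\rho}{N^2}\Tr(y|\rho^*),
\end{equation}
where $\rho$ runs over the irreducible representations of $G$.

\emph{Step 3: the terms that vanish.} Let $e$ be the central idempotent of $\rho^*$. Every factor of $y$ commutes with $G$, hence with $e$. By Schur orthogonality, $B_je=0$ unless $\rho\simeq W_j|_G$. In that case $\gamma_j$ fixes $e$.

For $x\in\Pi$ put $x^\natural=\sum_{h\in G}hxh^{-1}$. This element commutes with $e$, and $x^\natural e=(xex^{-1})x^\natural$. So $x^\natural e=0$ unless $x$ fixes $e$. For fixed lifts $a_0,b_0$ of $\alpha_i,\beta_i$ we have
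\[
A_i=\sum_a a\,b_0\,(a^{-1})^\natural\,b_0^{-1}=\sum_b a_0\,b^\natural\,a_0^{-1}\,b^{-1}.
\]
Suppose that $A_ie\neq0$, and put $e'=b_0^{-1}eb_0$. The first expression shows that $\alpha_i$ fixes $e'$. The second then shows that $\beta_i$ fixes $e'$. Hence $e'=e$, and both fix $e$.

So $\rho$ contributes to \eqref{eq:sum} only if it is fixed by $\pi$ and isomorphic to every $W_j|_G$. Such $\rho$ correspond exactly to the sections $s$ in \eqref{eq:char}.

\emph{Step 4: the remaining terms.} Let $W$ represent such an $s$, and let $d$ be its rank. Tensoring $W_j$ by a line bundle $M_j$ on $\Sigma_j$ multiplies both $B_j$ and $\theta_s$ by $\tr M_j$. So we may assume that $W_j=W|_{\Sigma_j}$.

Choose a $C^\infty$ connection on $W$. Its curvature commutes with $G$, so it is scalar. After adding a scalar $1$-form to the connection, we may assume that the curvature is supported in $D$. Then $W$ is a representation of $\Pi$ extending all the $W_j$. By the Chern-Weil formula $\tilde\delta$ acts on it by $\e(-\mu(W))$.

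For an endomorphism $\xi$ of an irreducible representation of $G$ of dimension $d$, Schur's relations give
\[
\sum_{h\in G}h\xi h^{-1}=\frac Nd\Tr\xi,\qquad\sum_{h\in G}\Tr(\xi h)\,h^{-1}=\frac Nd\,\xi .
\]
Applying the first and then the second, we find that $A_i$ acts on $W^*$ by $(N/d)^2$. The element $B_j$ acts on $W^*$ by the transpose of $\sum_c\Tr(c|W)\,c^{-1}=N/d$. Hence the term of $\rho$ in \eqref{eq:sum} is
\[
\frac d{N^2}\cdot d\,\Big(\frac Nd\Big)^{2g+n}\e(\mu(W)),
\]
which is the term of $s$ in \eqref{eq:char}.
\end{proof}

\section{Compactifying the moduli problem}\label{sec:wild}
In this section and the next, $p>0$. We first show that Theorem \ref{thm:AOV} fails for every wild target.

\begin{prop}\label{prop:wild}
Let $\cY\to\cX$ be a gerbe with finite inertia. If $\cK_{1,1}(\cY,0)$ is proper, then $\cY$ is tame.
\end{prop}
\begin{proof}
Let $BG\subset\cY$ be a closed residual gerbe such that $G$ is not linearly reductive. By Nagata's theorem $G$ contains a subgroup $H$ isomorphic to $\ZZ/p$ or $\alpha_p$ \cite[IV, \S3]{DG}. Put $R=k[[t]]$ and $K=k((t))$. We choose an isogeny $\phi:E'\to E$ of elliptic curves over $R$, with kernel $\Lambda$, and a homomorphism $u:\Lambda_K\to H_K$, as follows.
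\begin{itemize}
\item If $H=\alpha_p$, take $\phi$ to be the Frobenius of a constant supersingular curve. Let $u$ be multiplication by $t^{-1}$.
\item If $H=\ZZ/p$, take $E$ with ordinary generic fibre and supersingular closed fibre, and take $\phi$ to be the Verschiebung. After extending $K$, let $u$ be an isomorphism. Note that $\Lambda$ is connected.
\end{itemize}
In neither case does $u$ extend over any finite extension of $R$.

Pushing out $E'_K$ along $u$ gives a $G$-torsor on $E_K$, hence a point of $\cK_{1,1}(\cY,0)(K)$ with untwisted marking. Suppose that it has a limit after a finite extension. The limit has domain $E$, because $\overline M_{1,1}$ is separated, and it factors through $BG$ by flatness. So the torsor extends to a torsor $P$ over $E$. Since $P\to E$ is finite and $E'$ is normal, the $E$-morphism $E'_K\to P$ extends to $\tau:E'\to P$. The equation $\tau(x)=\tau(0)\,c(x)$ defines a morphism $c:\Lambda\to G_R$ extending $u$. It factors through $H_R$ because $\Lambda$ is flat. This is a contradiction.
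\end{proof}

\subsection{The degeneration of a unipotent gerbe}
Let $\cZ$ be a connected smooth proper tame stack with coarse space $X$. Let $U$ be a finite unipotent group scheme over $k$. By a \emph{unipotent gerbe} we mean a gerbe $\cY\to\cZ$ whose relative inertia is fppf locally isomorphic to $U$. No non-trivial subgroup of $\mu_r$ is unipotent, so a morphism $\cC\to\cY$ is representable if and only if $\cC\to\cZ$ is. Thus $\cK_{g,n}(\cY,\beta)$ is the stack of lifts of the universal map over $\cK_{g,n}(\cZ,\beta)$.

The augmentation ideal $J$ of the group algebra $\cO(U)^\vee$ is nilpotent. Let $F_i\subset\cO(U)$ be the annihilator of $J^{i+1}$. This is a finite filtration with $F_0=k$, compatible with the product, the coproduct and the antipode. The Rees algebra
\[
\bigoplus_{i\geq0}F_i\lambda^i\subset\cO(U)[\lambda]
\]
defines a finite flat group scheme $\widetilde U$ of order $|U|$ over $\A^1=\Spec k[\lambda]$. The inclusion gives a homomorphism $U\times\A^1\to\widetilde U$, which is an isomorphism for $\lambda\neq0$. The fibre $U_0=\Spec\operatorname{gr}\cO(U)$ is infinitesimal. The grading is an action of the multiplicative monoid $\A^1$.

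We apply the same construction to the gerbe. Let $y,y'$ be objects of $\cY$ over the same object of $\cZ$. Filter the functions on the torsor $\Isom(y,y')$ by letting $F_i$ consist of those killed by $J^{i+1}$. Locally this is the filtration above, so it is compatible with composition. Replacing each $\Isom(y,y')$ by the spectrum of its Rees algebra gives a prestack over $\cZ\times\A^1$ with the same objects as $\cY$. Its stackification is a gerbe
\[
\widetilde\cY\to\cZ\times\A^1
\]
with inertia locally isomorphic to $\widetilde U$. It receives a morphism from $\cY\times\A^1$, which is an isomorphism for $\lambda\neq0$.

The monoid $\A^1$ acts on the prestack, trivially on objects and by the grading on arrows. Over $\lambda=0$ each scheme of arrows is a cone, and the vertices of these cones are compatible with composition. They glue all the objects into a canonical section $o:\cZ\to\widetilde\cY|_{\lambda=0}$. The element $0\in\A^1$ acts on $\widetilde\cY$ as the projection to $\cZ$ followed by $o$.

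We write $\bigoplus_i\mathcal E_i$ for the graded algebra of functions on $\Aut(o)$. The $\mathcal E_i$ are vector bundles on $\cZ$.

\begin{lem}\label{lem:filt}
The bundle of functions on the relative inertia of $\widetilde\cY$ has a filtration whose quotients are the pull-backs of the $\mathcal E_i$.
\end{lem}
\begin{proof}
Filter the Rees algebra by the submodules $\bigoplus_jF_{\min(i,j)}\lambda^j$. The quotients are the free modules $(F_i/F_{i-1})\otimes\lambda^ik[\lambda]$. Conjugation by $\widetilde U$ preserves the filtration and is trivial on the quotients. Indeed this holds for $\lambda\ne0$, hence everywhere by flatness. So the filtration descends to $\widetilde\cY$, and its quotients descend to $\cZ\times\A^1$, where they are the pull-backs of the $\mathcal E_i$.
\end{proof}

\subsection{The compactification}
Let $\widetilde\cK\to\cK_{g,n}(\cZ,\beta)\times\A^1$ be the derived stack of lifts of the universal map $f:\cC\to\cZ$ to $\widetilde\cY$. The monoid $\A^1$ acts on it. Let $O\subset\widetilde\cK$ be the locus of the lifts $o\circ f$.

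\begin{defn}
We put $\Kbar_{g,n}(\cY,\beta)=[(\widetilde\cK\setminus O)/\Gm]$.
\end{defn}

The open substack $\lambda\neq0$ is $\cK_{g,n}(\cY,\beta)$. The boundary parametrizes twisted stable maps $f$ to $\cZ$ together with a non-trivial $f^*\!\Aut(o)$-torsor, up to scaling. The boundary is empty if $U=1$.

\begin{thm}\label{thm:proper}
The locus $O$ is closed. The morphism
\[
v:\Kbar_{g,n}(\cY,\beta)\to\cK_{g,n}(\cZ,\beta)
\]
is quasi-smooth and proper, with finite relative inertia.
\end{thm}
\begin{proof}
The morphism $\widetilde\cY\to\cZ\times\A^1$ is smooth, so $v$ is quasi-smooth. The other assertions concern the classical stacks and are local on $\cK_{g,n}(\cZ,\beta)$. We therefore work over an affine scheme $S$ of finite type. By \cite{HR}, $\widetilde\cK$ is algebraic and locally of finite type, with affine diagonal.

After an \'etale localization we can choose disjoint sections $x_1,\dots,x_m$ of $\cC$, away from the special points, such that $D=\sum x_l$ satisfies
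\begin{equation}\label{eq:van}
\Hom(f^*\mathcal E_i,\cO(-D))=0\quad\text{on every fibre, for every }i.
\end{equation}
We can also choose lifts $y_l$ of $f(x_l)$ to $\cY$. Let $V$ parametrize the lifts $\sigma\in\widetilde\cK$ together with isomorphisms $\sigma(x_l)\simeq y_l$ in $\widetilde\cY$. The morphism $V\to\widetilde\cK$ is $\A^1$-equivariant. It is a torsor under a finite flat group scheme of order $|U|^m$.

An automorphism of an object of $V$ is a section of $\Aut(\sigma)$ which is trivial along $D$. View it as a linear form on the bundle of functions on $\Aut(\sigma)$. It differs from the counit by a homomorphism to $\cO(-D)$. This homomorphism is zero, over any base, by Lemma \ref{lem:filt} and \eqref{eq:van}. Hence $V$ is an algebraic space.

The element $0\in\A^1$ retracts $V$ onto the section $S\to V$ given by $o\circ f$. So $V$ is the $\Gm$-saturation of any neighbourhood of this section, and is therefore of finite type.

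We now use a theorem of Drinfeld \cite[Theorem 1.4.2]{Dr}; see also \cite[\S5]{AHR}. Let $V$ be any quasi-separated algebraic space of finite type over $k$ with an action of $\Gm$. Let $V^+$ be the space of equivariant maps $\A^1\to V$, and let $V^0$ be the fixed locus. The theorem says that evaluation at $0$ is an affine morphism $V^+\to V^0$. In our case the monoid action gives a morphism $V\to V^+\times_{V^0}S$, and evaluation at $1$ is a left inverse to it. So $V$ is a retract of an affine scheme, hence affine.

We conclude that $V=\Spec\bigoplus_{i\geq0}A_i$, where the algebra is finitely generated and $A_0=\cO(S)$. Since $U_0$ is infinitesimal, the preimage of $O$ in $V$ is set-theoretically the vertex $S$. Hence $O$ is closed. The stack $[(V\setminus S)/\Gm]$ is closed in a weighted projective stack over $S$, and it is a finite flat cover of $\Kbar_{g,n}(\cY,\beta)_S$. So the latter is proper over $S$. Its diagonal is affine and proper, hence finite.
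\end{proof}

\section{Push-forward formula}
We keep the notation of Section \ref{sec:wild} and compute the push-forward of the virtual class along $v$. Let
\[
T=\bigoplus_{w>0}T_w
\]
be the pull-back by $o$ of the relative tangent complex of $\widetilde\cY$, graded by weight. It is the dual of the co-Lie complex of $\Aut(o)$, shifted by $1$.

A finite group scheme is a complete intersection. Present $\cO(U_0)$ by homogeneous generators of degrees $w_i$ and equally many homogeneous relations of degrees $d_i$. The generators contribute to $T$ in degree $-1$, and the relations in degree $0$. Therefore
\begin{equation}\label{eq:order}
\rk T=0,\qquad\prod_ww^{\rk T_w}=\prod_i\frac{d_i}{w_i}=|U| .
\end{equation}
Let $h$ be the first Chern class of the line bundle of weight one on $\Kbar_{g,n}(\cY,\beta)$.

\begin{thm}\label{thm:push}
Fix a connected component of $\cK_{g,n}(\cZ,\beta)$. Over it $v$ has relative virtual dimension $\nu=\chi(f^*T)$. If $\nu\geq0$, then on this component
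\[
v_*\big(h^\nu\cap[\Kbar_{g,n}(\cY,\beta)]^{vir}\big)=\prod_ww^{-\chi(f^*T_w)}\cdot[\cK_{g,n}(\cZ,\beta)]^{vir}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:vir} we may compute on the derived fibre over a point $f$. Take $S=\Spec k$, and let $V$ be as in the proof of Theorem \ref{thm:proper}, now with its derived structure. It is quasi-smooth and affine.

Homogeneous generators of its ring of functions embed $V$ equivariantly in an affine space with positive weights $w_1,\dots,w_a$. The conormal bundle of this embedding is a graded projective module, so it is free. Lift a homogeneous basis to equations of degrees $d_1,\dots,d_b$. The resulting map from $V$ to their derived zero locus is a closed immersion with trivial cotangent complex. It is an isomorphism, because the zero locus is a cone and hence connected. B\'ezout's theorem on the weighted projective stack now gives
\begin{equation}\label{eq:bez}
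\int_{[(V\setminus0)/\Gm]^{vir}}h^{a-1-b}=\frac{d_1\cdots d_b}{w_1\cdots w_a}.
\end{equation}

Both $a-b$ and the right side of \eqref{eq:bez} depend only on the graded $K$-theory class of the tangent complex of $V$ at the vertex. This class is the sum of $R\Gamma(\cC,f^*T(-D))$ and a line of weight $1$ coming from $\lambda$. We have $\chi(f^*T_w(-D))=\chi(f^*T_w)-m\rk T_w$. By \eqref{eq:order} it follows that $a-1-b=\nu$, and that \eqref{eq:bez} equals
\[
|U|^m\prod_ww^{-\chi(f^*T_w)}.
\]
It remains to divide by $|U|^m$, the degree of the finite flat lci morphism $V\to\widetilde\cK$.
\end{proof}

We single out two kinds of unipotent gerbes.
\begin{itemize}
\item[(E)] $U$ is \'etale, that is, a finite $p$-group. The band is arbitrary.
\item[(B)] $U$ is commutative and the gerbe is banded by $U$.
\end{itemize}
In case (E), let $U=U^{(1)}\supset U^{(2)}\supset\cdots$ be the Jennings filtration, given by $U^{(w)}=\{u:u-1\in J^w\}$. Inner automorphisms act trivially on its quotients, so these define $\mathbb F_p$-local systems on $\cZ$. Let $\fu_w$ be the associated vector bundles, and put $\fu=\bigoplus\fu_w$. Define a positive locally constant function $b$ on $\bar I\cZ$ by
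\[
b(z)=p^{\age z^*\fu}\ \text{ in case (E)},\qquad b(z)=1\ \text{ in case (B)}.
\]

\begin{cor}\label{cor:push}
In cases (E) and (B) we have $\nu=0$, and
\[
v_*[\Kbar_{g,n}(\cY,\beta)]^{vir}=|U|^{g-1}\prod_jev_j^*(b)\cdot[\cK_{g,n}(\cZ,\beta)]^{vir}.
\]
\end{cor}
\begin{proof}
In case (B) we have $\Aut(o)=U_0\times\cZ$. So the $T_w$ are constant complexes, and $\chi(f^*T_w)=(1-g)\rk T_w$. Apply \eqref{eq:order}.

In case (E) we use the theorem of Jennings and Quillen \cite{Qu}. It says that $\bigoplus J^i/J^{i+1}$ is the restricted enveloping algebra of $\bigoplus_w(U^{(w)}/U^{(w+1)})\otimes k$. Thus $\Aut(o)$ is the group scheme of height one with Lie algebra $\fu$. Its relations are the $p$-th powers of its generators. So $\mathcal H^{-1}(T)=\fu$, and $\mathcal H^0(T)$ is the Frobenius pull-back of $\fu$, with all weights multiplied by $p$. Each $\fu_w$ comes from an $\mathbb F_p$-local system, so it is isomorphic to its Frobenius pull-back. Therefore $\nu=0$, and the constant in Theorem \ref{thm:push} is
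\[
\prod_ww^{\chi(f^*\fu_w)}(pw)^{-\chi(f^*\fu_w)}=p^{-\chi(f^*\fu)}.
\]
Now apply \eqref{eq:RR}, using $\deg f^*\fu=0$ and $p^{\rk\fu}=|U|$.
\end{proof}

\begin{example}
For $U=\ZZ/p$ the group $\widetilde U$ is the Tate-Oort group scheme $x^p=\lambda^{p-1}x$, and $U_0=\alpha_p$. For a banded gerbe the boundary lies over the non-ordinary curves. The degree $p^{g-1}$ is then the weighted number of lifts of a map with ordinary domain.

The boundary can also contribute over a whole component. Let $p=2$ and consider $BA_4\to B(\ZZ/3)$. Take $g=0$, $n=3$ and three equal non-trivial sectors. The corresponding cyclic cover is the supersingular elliptic curve, so there is exactly one lift to $BA_4$, and it has no automorphisms. Here $\fu$ has age $1$ at each marking, so the virtual degree is $4^{-1}\cdot2^3=2$.
\end{example}

\begin{rmk}
Some hypothesis like (E) or (B) is needed for the virtual dimensions to agree. If $\cY$ is the classifying stack of the Frobenius kernel of a line bundle $M$ on a variety, then $\nu=(p-1)\deg f^*M$.
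\end{rmk}

\section{Gromov-Witten theory of finite gerbes}
We now combine the two push-forward computations. Let $k$ have any characteristic, and let
\[
\cY\longrightarrow\cZ\longrightarrow\cX
\]
be such that $\cZ\to\cX$ is a tame gerbe of order $N$, and $\cY\to\cZ$ is either the identity or a unipotent gerbe of type (E) or (B). For the identity we put $U=1$, $b=1$ and $\Kbar=\cK$. This setting contains:
\begin{itemize}
\item every tame gerbe over $\cX$;
\item every gerbe whose stabilizer is a finite group with a normal Sylow $p$-subgroup $U$;
\item every gerbe banded by a finite commutative group scheme, with $U$ its unipotent part.
\end{itemize}
In the last two cases $\cZ$ is the rigidification of $\cY$ along $U$. A normal unipotent subgroup acts trivially on every irreducible representation, so we put $\widehat\cY=\widehat\cZ$. On it we have the locally constant function
\[
\Delta=|U|\,N^2/d^2 .
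\]

\subsection{Invariants of the gerbe and of its dual}
\begin{lem}
Pull-back identifies $H^*(\bar I\cZ)$ with $H^*(\bar I\cY)$.
\end{lem}
\begin{proof}
The morphism $\bar I\cY\to\bar I\cZ$ is smooth, because $B\mu_r$ has no higher coherent cohomology. A geometric fibre is the stack of splittings of an extension of $\mu_r$ by $U$. We claim that it has exactly one point. It is then the classifying stack of a finite group scheme, and the lemma follows.

In case (E) the identity component of $\mu_r$ lifts uniquely, to a central subgroup. The \'etale part lifts uniquely up to conjugacy by the Schur-Zassenhaus theorem. In case (B) the extension is central, and its commutator vanishes because $\Hom(\mu_r,U)=0$ over any base. A commutative extension of $\mu_r$ by $U$ over a perfect field splits uniquely.
\end{proof}

We define the invariants and potentials of $\cY$ by \eqref{eq:inv}, integrating over $[\Kbar_{g,n}(\cY,\beta)]^{vir}$ and using the evaluation maps to $\bar I\cZ$.

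Next we define the twist on the dual. A point of $\bar I\widehat\cY$ consists of a point $x:B\mu_r\to\cX$ of $\bar I\cX$ and a section of $x^*\widehat\cY$. By Lemma \ref{lem:rep}, the isomorphism classes of representatives $W$ of this section form an \'etale torsor under $\operatorname{Pic}(B\mu_r)=\ZZ/r$. Let $L$ be the associated local system of rank one on $\bar I\widehat\cY$. It is spanned by symbols $[W]$ subject to $[W\otimes M]=\tr(M)\,[W]$. Formula \eqref{eq:theta} defines a trivialization
\[
\theta:\bigotimes_jev_j^*L\to\CC\quad\text{on }\cK_{g,n}(\widehat\cY,\beta).
\]
The twisted invariants and the potential $\mathcal F^g_{\widehat\cY,\theta}$ are defined by taking $a_j\in H^*(\bar I\widehat\cY,L)$ in \eqref{eq:inv} and applying $\theta$ to the integrand. This is an algebraic counterpart of the twisting by the holonomy of a flat gerbe in \cite{PRY}.

On $\bar I\cZ\times_{\bar I\cX}\bar I\widehat\cY$, the rule $[W]\mapsto\frac dN\tr z^*W$ defines a homomorphism $\tau:pr_2^*L\to\CC$. The projection $pr_1$ is finite \'etale. We put
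\[
\Phi:H^*(\bar I\widehat\cY,L)\to H^*(\bar I\cY),\qquad\Phi(a)=b^{-1}\,pr_{1*}\,\tau(pr_2^*a).
\]

\subsection{Decomposition}
Let $q$ and $\widehat q$ be the morphisms from $\Kbar_{g,n}(\cY,\beta)$ and $\cK_{g,n}(\widehat\cY,\beta)$ to $\cK_{g,n}(\cX,\beta)$. Since the curves are connected, $\Delta$ defines a locally constant function on $\cK_{g,n}(\widehat\cY,\beta)$.

\begin{thm}\label{thm:main}
The map $\Phi$ is an isomorphism. For all $g,n,\beta$ and all $a_j\in H^*(\bar I\widehat\cY,L)$,
\begin{equation}\label{eq:main}
q_*\Big(\prod_jev_j^*\Phi(a_j)\cap[\Kbar_{g,n}(\cY,\beta)]^{vir}\Big)
=\widehat q_*\Big(\Delta^{g-1}\,\theta\Big(\bigotimes_jev_j^*a_j\Big)\cap[\cK_{g,n}(\widehat\cY,\beta)]^{vir}\Big).
\end{equation}
Consequently, let $\widehat\cY_i$ be the connected components of $\widehat\cY$, and let $\Delta_i$ and $\mathbf t_i$ be the restrictions of $\Delta$ and $\mathbf t$ to them. Then
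\[
\mathcal F^g_\cY(\Phi\mathbf t)=\sum_i\Delta_i^{g-1}\,\mathcal F^g_{\widehat\cY_i,\theta}(\mathbf t_i).
\]
\end{thm}
\begin{proof}
By Corollary \ref{cor:push}, pushing forward along $v$ cancels the factors $b^{-1}$ and produces the factor $|U|^{g-1}$. So we may assume that $\cY=\cZ$.

The stacks $\bar I\widehat\cY$ and $\bar I\cZ$ are proper and quasi-finite over $\bar I\cX$, so $L$ and $\CC$ have no higher direct images there. The map $\Phi$ comes from a homomorphism between their direct images. By proper base change and Lemma \ref{lem:basis}, this homomorphism is bijective on stalks. Hence $\Phi$ is an isomorphism.

For \eqref{eq:main}, consider the finite \'etale cover
\[
\cN=\cK_{g,n}(\cX,\beta)\times_{(\bar I\cX)^n}(\bar I\widehat\cY)^n
\]
of $\cK_{g,n}(\cX,\beta)$. Let $E$ be the dual of the pull-back of $L^{\boxtimes n}$ to $\cN$, and let $a\in H^*(\cN,E^\vee)$ be the product of the $a_j$. Let $q':\cN'\to\cN$ be the base change of $q$. The $n$ copies of $\tau$ give a section $\tau^{\otimes n}$ of $q'^*E$. By the definition of $\Phi$ and Proposition \ref{prop:vir}, the left side of \eqref{eq:main} is the push-forward of
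\[
a\cdot q'_*(\tau^{\otimes n})\cap[\cN]^{vir}.
\]
By Proposition \ref{prop:flat} the derived fibres of $q'$ are the classical stacks $\Sec(f^*\cZ)$. So Theorem \ref{thm:char} applies. It shows that the value of $q'_*(\tau^{\otimes n})$ at a point of $\cN$ is
\[
\sum_s(N/d(s))^{2g-2}\,\theta_s ,
\]
where $s$ runs over the sections of $f^*\widehat\cY$ with the prescribed restrictions to the markings.

These sections are the points of the fibre of the finite \'etale morphism $\cK_{g,n}(\widehat\cY,\beta)\to\cN$. Hence $q'_*(\tau^{\otimes n})$ is also the push-forward of $\Delta^{g-1}\theta$ along that morphism. A second application of Proposition \ref{prop:vir} gives \eqref{eq:main}.

On both sides the classes $\psi_j$ are pulled back from $\cK_{g,n}(\cX,\beta)$. The formula for the potentials follows from the projection formula.
\end{proof}

We finish with the case of a banded gerbe over a scheme. Let $X$ be a smooth projective variety over $k$, and let $\cY\to X$ be banded by a finite commutative group scheme $G=G_{\rm mult}\times U$. Let $M$ be the character group of $G$, and put $M^\vee=\Hom(M,\QQ/\ZZ)$. Then $\widehat\cY=X\times M$, and the components of $\bar I\cY$ are indexed by $M^\vee$.

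Given a stable map $f:C\to X$ and $\chi\in M$, choose a line bundle $W_\chi$ of weight $\chi$ on $f^*\cZ$. Put $\alpha_f(\chi)=\mu(W_\chi)\bmod\ZZ$. This defines an element $\alpha_f\in M^\vee$ which is locally constant in $f$. For the gerbe of $r$-th roots of a line bundle $\mathcal L$ it is $(\deg f^*\mathcal L)/r$. We call $\vec c\in(M^\vee)^n$ \emph{admissible} for $f$ if $\sum_jc_j=\alpha_f$.

\begin{cor}\label{cor:comm}
Let $\Kbar_{g,n}(\cY,\beta)^{\vec c}$ be the locus where the $j$-th marking lies in the sector $c_j$. On the components of $\overline M_{g,n}(X,\beta)$ where $\vec c$ is admissible,
\[
q_*[\Kbar_{g,n}(\cY,\beta)^{\vec c}]^{vir}=|G_{\rm mult}|^{2g-1}\,|U|^{g-1}\,[\overline M_{g,n}(X,\beta)]^{vir}.
\]
On the other components the push-forward is zero.
\end{cor}
\begin{proof}
Here $N=|G_{\rm mult}|=|M|$. Let $\delta(\vec c)$ be the degree of the part of $\Sec(f^*\cZ)$ with sectors $\vec c$. For $\chi_1,\dots,\chi_n\in M$, Theorem \ref{thm:char} gives
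\[
\sum_{\vec c}\delta(\vec c)\,\e\Big(\sum_jc_j(\chi_j)\Big)=N^{2g-2+n}\sum_{\chi\,:\,\chi=\chi_j\ \forall j}\e(\alpha_f(\chi)).
\]
By Fourier inversion, $\delta(\vec c)=N^{2g-2}\sum_{\chi\in M}\e\big((\alpha_f-\sum_jc_j)(\chi)\big)$. This is $N^{2g-1}$ if $\vec c$ is admissible, and $0$ otherwise. Now apply Proposition \ref{prop:vir} and Corollary \ref{cor:push}.
\end{proof}

For $k=\CC$ this is \eqref{eq:AJT}. In characteristic $p$, the theory of a $\mu_p$-banded gerbe splits into $p$ twisted copies of the theory of $X$, each with weight $p^{2g-2}$. A gerbe banded by $\ZZ/p$ or $\alpha_p$ gives a single copy, with weight $p^{g-1}$.

\appendix
\section{Degrees of stacks with non-reduced stabilizers}\label{app}
Let $R$ be an algebraically closed field, or a complete discrete valuation ring with algebraically closed residue field. Let $\cM$ be a connected stack with finite inertia which is proper, quasi-finite and flat over $R$. Since its diagonal is quasi-finite, $\cM$ has a flat quasi-finite cover by an affine scheme. Since $R$ is henselian, the components of this scheme that meet the closed fibre form a finite $R$-scheme $Z$. The morphism $Z\to\cM$ is finite and flat. It is surjective because $\cM$ is connected. Put
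\[
\deg\cM=\frac{\deg(Z/R)}{\deg(Z/\cM)} .
\]
Comparing two covers with their fibre product shows that this does not depend on $Z$. For example, $\deg BG=1/|G|$.

For $\cM$ not necessarily connected and a locally constant function $\varphi$ on it, $\int_\cM\varphi$ is the sum of $\varphi\cdot\deg$ over the components. By construction it has the same value on all geometric fibres of $\cM\to\Spec R$. When $R$ is a field, it is the integral of $\varphi$ over the fundamental cycle of $\cM$. If $\cM$ is also lci, this cycle is its virtual class.

\end{document}
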